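\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\allowdisplaybreaks

\title[Partial sums of $L$-functions arising from modular forms]{Petersson scalar products and partial sums of $L$-functions arising from modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $f(z)=\sum_{n\ge0}a_n\e(nz)$ and $g(z)=\sum_{n\ge0}b_n\e(nz)$, where $\e(z)=\exp(2\pi iz)$, be holomorphic modular forms of integral or half integral weights $l\ge l'>0$, and put
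\[
L(s;f,g):=\sum_{n=1}^{\infty}a_n\overline{b}_n n^{-s}.
\]
For cusp forms this series goes back to Rankin and Selberg. Zagier \cite{Zagier} extended their method to forms which do not vanish at the cusps. Tsuyumine \cite{Ts} continues $L(s;f,g)$ meromorphically for forms on $\Gamma_0(N)$, and for $l=l'$ he expresses the regularized Petersson scalar product $\langle f,g\rangle$ as a residue at $s=l$. He deduces in \cite[Theorem 9.2]{Ts} that
\begin{equation}\label{eq:ts}
\sum_{0<n\le x}a_n\overline{b}_n\sim \cc_1\frac{x^{l+l'-1}}{l+l'-1},\qquad \cc_1:=\mathrm{Res}_{s=l+l'-1}L(s;f,g),
\end{equation}
provided that all $a_n\overline b_n$ lie on one ray, that $\cc_1\neq0$, and that a certain Eisenstein series has no pole.

Error terms are known in special cases. M\"uller \cite{Muller} and Fomenko \cite{Fomenko} treat theta series by the Rankin--Selberg method; see also \cite{BC,CKO}. For the mean square of the representation numbers of a ternary form, where $l=l'=3/2$, M\"uller's error term is $O(x^{14/9})$. This case is close to the second moment of class numbers, studied by Jutila \cite{Jutila1} and Virtanen \cite{Virtanen}. Refining Virtanen's work, Wurzinger \cite{Wu} recently obtained a second term of order $x^{3/2}$ and the error $O(x^{7/5+\varepsilon})$ for the sum of this type which counts primitive lattices of rank two in $\Z^4$. For sums with smooth weights, second terms are found in Getz \cite{Getz}.

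In this paper we determine the true order of the error in mean square, up to a factor $x^{\varepsilon}$, for all weights $l,l'\ge3/2$. We make none of the three assumptions in (\ref{eq:ts}). Put $\nu:=(l+l')/2$ and $\cc_2:=\mathrm{Res}_{s=\nu}L(s;f,g)$, and define
\begin{equation}\label{eq:Delta}
\Delta(x):=\sum_{0<n\le x}a_n\overline b_n-\cc_1\frac{x^{2\nu-1}}{2\nu-1}-\cc_2\frac{x^{\nu}}{\nu}.
\end{equation}
For $l'\ge3/2$ we prove (Theorem \ref{thm:main})
\[
\Bigl(\frac1X\int_1^X|\Delta(x)|^2dx\Bigr)^{1/2}\ll X^{l+l'-2+\varepsilon},\qquad
\Delta(x)\ll x^{l+l'-2+2/9+\varepsilon}.
\]
The first exponent is best possible whenever $\cc_1\ne0$. For $l'\ge2$ the $2/9$ can be removed. The theorem also gives a power saving for every pair of weights with $l+l'>2$.

In weight $3/2$ the second term of (\ref{eq:Delta}) exceeds the error, so the scalar product can be read off from the partial sums (Corollary \ref{cor:psp}). For sums of three squares we get
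\begin{equation}\label{eq:r3}
\sum_{0<n\le x}r_3(n)^2=\frac{8\pi^4}{21\zeta(3)}x^2-\frac{64\log2}{\pi}x^{3/2}+O(x^{11/9+\varepsilon}),
\end{equation}
and the error has order $x^{1+o(1)}$ in mean square. Wurzinger's exponent $14/5$ for lattices becomes $22/9$, and it becomes the optimal $2$ in mean square (Corollary \ref{cor:lat}).

One expects $\Delta(x)\ll x^{l+l'-2+\varepsilon}$ also for $l'=3/2$. We prove this only in mean square. The corresponding pointwise statement for $\sum r_3(n)$ is the sphere problem, which is open; see \cite{CI,BK}.

We cut $f$ and $g$ into pieces according to the height in the fundamental domain, and we unfold the correlation of two pieces along a closed horocycle at the cusps belonging to the higher piece. The multipliers of $f$ and $g$ then cancel, up to a Jacobi symbol, and only Ramanujan sums or Gauss sums remain. Several ingredients are borrowed. Correlations along horocycles were used to bound Fourier coefficients by Venkatesh \cite{Venkatesh}. The overlapping arcs in Lemma \ref{lem:dual} come from Jutila \cite{Jutila2}. Treating short intervals separately follows Chamizo and Iwaniec \cite{CI}, and the shifts by multiples of the modulus in Section \ref{sect:PW} follow Heath-Brown \cite{HB}.

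We use the following notation. The forms $f,g$ are modular for $\Gamma_1(N)$ with $4|N$, and the automorphy factor in weight $l$ is the $2l$-th power of that of $\theta(z)=\sum_{n\in\Z}\e(n^2z)$. This includes all forms on $\Gamma_0(N)$ with characters. We put $M:=24N$, and $\kappa:=0$ or $1$ according as $l-l'$ is an integer or not. The inequality $l\ge l'$ is not assumed before Section \ref{sect:PS}. For $z$ in the upper half plane $\mathfrak H$ let $\hgt(z):=\max_{\gamma\in\mathrm{SL}_2(\Z)}\Im\gamma z$. The \emph{hyperbolic derivatives} of a function of $z=\alpha+iu$ are its images under the operators $u^{j+j'}\partial_\alpha^j\partial_u^{j'}$. Powers are principal values, and $\widehat V(s):=\int V(t)\e(-st)dt$. Implied constants may depend on $f,g,\varepsilon$ and on the order of any derivative taken.

\section{Multipliers and exponential sums}\label{sect:M}

Let $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $c>0$. The Dedekind eta function satisfies $\eta(\gamma z)=\vartheta(\gamma)(cz+d)^{1/2}\eta(z)$. By \cite[Chapter 4, Theorem 2]{Knopp}, $\vartheta(\gamma)$ is the Jacobi symbol $(\frac dc)$ for odd $c$, or $(\frac c{|d|})$ for even $c$, times a root of unity depending only on $\gamma\bmod24$. Hence $\vartheta(\gamma)^2$ depends only on $\gamma\bmod 24$. If $c^{\circ}$ is the odd part of $c$, then by quadratic reciprocity $\vartheta(\gamma)(\frac a{c^{\circ}})$ depends only on $c$ and on $\gamma\bmod24$.

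The multipliers of $\eta$ and $\theta$ agree on $\Gamma(24)$, so $f\eta^{-2l}$ is $\Gamma(M)$-invariant. Put $f_\gamma:=\eta^{2l}\cdot((f\eta^{-2l})\circ\gamma^{-1})$. Then
\begin{equation}\label{eq:tr}
f(z)=\vartheta(\gamma)^{-2l}(cz+d)^{-l}f_\gamma(\gamma z).
\end{equation}
The function $f_\gamma$ depends only on $\gamma\bmod M$, has period $M$, and is holomorphic at $i\infty$. It again satisfies a law of the form (\ref{eq:tr}). It follows that
\begin{equation}\label{eq:size}
f_\gamma(z)\ll(\hgt(z)/\Im z)^{l/2}.
\end{equation}
For $r=-d/c$ put $a_0(r):=\vartheta(\gamma)^{-2l}f_\gamma(i\infty)$. This is bounded and depends only on $r\bmod1$. We call $a_0(r)(cz+d)^{-l}$ the \emph{leading term} of $f$ at $r$, and $a_0$ the leading term at $i\infty$. Formula (\ref{eq:tr}) carries the leading term of $f_\gamma$ at any cusp $\gamma r'$ to that of $f$ at $r'$. We define $g_\gamma$ and $b_0(r)$ in the same way.

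For each primitive column $\sigma$ modulo $M$ fix a matrix in $\mathrm{SL}_2(\Z/M)$ with first column $\sigma$. Given coprime $a$ and $c>0$ with $\binom ac\equiv\sigma$, we always complete $\binom ac$ to a matrix $\gamma$ which reduces to the fixed one. We write $f_\sigma,g_\sigma$ for $f_\gamma,g_\gamma$, and put $\epsilon(a,c):=\vartheta(\gamma)^{2l'-2l}$ and
\[
S_\sigma(c,n):=\frac1M\sum_{\substack{a\bmod Mc,\ (a,c)=1\\ \binom ac\equiv\sigma\ (M)}}\epsilon(a,c)\,\e\Bigl(\frac{na}{Mc}\Bigr).
\]

\begin{lem}\label{lem:S}
(i) Let $\kappa=0$. There are numbers $|s(e,q,n)|\le1$ and a constant $s_\sigma$ such that
\[
S_\sigma(c,n)=\sum_{c=eq,\ q|n}q\,s(e,q,n),\qquad \sum_{c\le C}\frac{S_\sigma(c,0)}{c}=s_\sigma C+O(\log 2C).
\]
(ii) Let $\kappa=1$. Then $\sum_{c\le C}\max_n|S_\sigma(c,n)|\ll C^{3/2}\log 2C$.
\end{lem}
\begin{proof}
(i) Here $\epsilon(a,c)$ depends only on $\sigma$. No prime factor of $M$ divides both $a$ and $c$. So we can remove the condition $(a,c)=1$ by M\"obius inversion over $e|(a,c)$ with $(e,M)=1$. Write $a=ea'$ and $c=eq$. Then $a'\bmod Mq$ runs over one class modulo $M$, and $\sum_{a'}\e(na'/Mq)$ has absolute value $q$ if $q|n$ and vanishes otherwise. This is the first formula. In particular $S_\sigma(c,0)/c$ is a constant times $\sum_{e|c,\,(e,M)=1}\mu(e)/e$ on one class of $c$ modulo $M$, and is $0$ elsewhere. Summing over $c$ gives the second formula.

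(ii) For fixed $c$ and $\sigma$, $\epsilon(a,c)$ is a constant times $(\frac a{c^{\circ}})$. Write $c=c'c''$, where $c'$ is the product of the primes $p\nmid M$ with $p\,\|\,c$. By the Chinese remainder theorem each such $p$ contributes a quadratic Gauss sum, so $|S_\sigma(c,n)|\le c'^{1/2}c''$. The sum in question is therefore $\ll C^{3/2}\sum_{c''\le C}c''^{-1/2}$. Since $c''$ is a squarefull number times a divisor of $M$, the last sum is $O(\log2C)$.
\end{proof}

We unfold integrals as follows. Let $y>0$, and let $\Theta=\sum_{r\in\Q}\Theta_r$ be a locally finite sum of functions on $\R$ with $\Theta_{r+1}(\alpha+1)=\Theta_r(\alpha)$. Then
\begin{equation}\label{eq:unfold}
\int_0^1\Theta(\alpha)d\alpha=\frac yM\sum_{c>0}\ \sum_{\substack{a\bmod Mc\\(a,c)=1}}\int_{\R}\Theta_{-d/c}\Bigl(-\frac dc+y\lambda\Bigr)d\lambda .
\end{equation}
We write $v:=(cz+d)/\sqrt{\Im z}$, so that $\Im\gamma z=|v|^{-2}$. At $z=-d/c+y(\lambda+i)$ we have
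\begin{equation}\label{eq:w}
v=c\sqrt y\,(\lambda+i),\qquad \gamma z=\frac ac-\frac1{c^2y(\lambda+i)}.
\end{equation}

\section{Petersson scalar product}\label{sect:PSP}

The main terms in (\ref{eq:Delta}) come from the behaviour of $h(\zeta):=\sum_{n\ge0}a_n\overline b_n\e(n\zeta)$ near $\zeta=0$.

\begin{prop}\label{prop:h}
Let $l+l'>2$. There is a constant $A$, depending only on $l,l'$, such that for $\zeta=y(\tau+2i)$ with $0<y\le1/4$ and $\tau\in\R$,
\[
h(\zeta)=\frac{\cc_1\Gamma(2\nu-1)}{(-2\pi i\zeta)^{2\nu-1}}+\frac{\cc_2\Gamma(\nu)}{(-2\pi i\zeta)^{\nu}}+O\bigl((2+|\tau|)^Ay^{1/2-\nu-\kappa/4-\varepsilon}\bigr).
\]
We have $\cc_2=0$ if $\kappa=1$. With $c$ denoting the denominator of $r$,
\begin{equation}\label{eq:c1}
\cc_1=\frac{(2\pi)^{l+l'}\e((l'-l)/4)}{\Gamma(l)\Gamma(l')}\sum_{r\in\Q/\Z}\frac{a_0(r)\overline{b_0(r)}}{c^{\,l+l'}}.
\end{equation}
\end{prop}
\begin{proof}
We subtract the products of the leading terms:
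\[
\Phi(z_1,z_2):=f(z_1)\overline{g(z_2)}-a_0\overline b_0-\sum_{r=-d/c\in\Q}a_0(r)(cz_1+d)^{-l}\,\overline{b_0(r)(cz_2+d)^{-l'}}.
\]
The series converges absolutely because $\nu>1$. Put $\Psi:=(\Im z_1)^{l/2}(\Im z_2)^{l'/2}\Phi$, and form $\Phi_\gamma,\Psi_\gamma$ from $f_\gamma,g_\gamma$ in the same way. Since (\ref{eq:tr}) respects leading terms, $\Phi$ is related to $\Phi_\gamma$ exactly as $f(z_1)\overline{g(z_2)}$ is to $f_\gamma(z_1)\overline{g_\gamma(z_2)}$.

We claim that $\Psi_\gamma(w_1,w_2)\ll D^{O(1)}$, where $\log D$ is the hyperbolic distance between $w_1$ and $w_2$. By the transformation law we may assume $\Im w_1\ge\sqrt3/2$. For every $\gamma'$ the ratio $\Im\gamma'w_2/\Im\gamma'w_1$ lies between $D^{-1}$ and $D$. Thus the series contributes $\ll D^{l'/2}\sum_{c>0,\,d}(\Im w_1/|cw_1+d|^2)^{\nu}\ll D^{l'/2}$. If $\Im w_2\le1$, then $\Im w_1\le D$, and the other two terms contribute $D^{O(1)}$ by (\ref{eq:size}). If $\Im w_2>1$, their difference decays exponentially in $\min(\Im w_1,\Im w_2)$. This proves the claim. By Cauchy's inequalities it also holds for the hyperbolic derivatives.

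For the moment let $\cc_1$ be defined by (\ref{eq:c1}). From $z^{-l}=(-2\pi i)^l\Gamma(l)^{-1}\int_0^\infty t^{l-1}\e(tz)dt$ we get
\[
h_1(\zeta):=\int_0^1\Phi(\alpha+iy,\alpha-y\tau+iy)d\alpha=h(\zeta)-a_0\overline b_0-\frac{\cc_1\Gamma(2\nu-1)}{(-2\pi i\zeta)^{2\nu-1}}.
\]
Let $\chi\ge0$ be smooth, equal to $0$ on $(0,1/2]$ and to $1$ on $[3/4,\infty)$. Put $\omega(w):=\chi(\Im w)/\sum_\gamma\chi(\Im\gamma w)$, where $\gamma$ runs over $\mathrm{SL}_2(\Z)$ modulo the stabilizer of $i\infty$. We insert $1=\sum_\gamma\omega(\gamma(\alpha+iy))$, in which only terms with $c\ne0$ occur, and apply (\ref{eq:unfold}) and (\ref{eq:w}). Let $\Omega_{\sigma,n}(w_1,w_2)$ be the coefficient of $\e(n\alpha/M)$ in $\omega(\alpha+w_1)\Psi_\sigma(\alpha+w_1,\alpha+w_2)$. We obtain
\begin{gather*}
y^\nu h_1(\zeta)=y\sum_\sigma\sum_{c>0}\sum_{n\in\Z}S_\sigma(c,n)I_{\sigma,n}(c\sqrt y),\\
I_{\sigma,n}(t):=\int_\R p(\lambda,\tau)\,\Omega_{\sigma,n}\Bigl(\frac{-1}{t^2(\lambda+i)},\frac{-1}{t^2(\lambda-\tau+i)}\Bigr)d\lambda,
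\end{gather*}
where $|p|=1$ and $p$ is independent of $t$ and $y$.

The integrand vanishes unless $t|\lambda+i|\le\sqrt2$. With $T:=2+|\tau|$ the claim therefore gives
\[
I_{\sigma,n}(t)\ll T^At^{-1}(1+n^2)^{-1},\qquad I_{\sigma,0}'(t)\ll T^At^{-2}.
\]
For the second bound note that $\Omega_{\sigma,0}(w_1,w_2)=\Omega_{\sigma,0}(w_1-\Re w_1,w_2-\Re w_1)$, and that $t\partial_t$ moves these two points with hyperbolic speed $T^{O(1)}$.

If $\kappa=1$, Lemma \ref{lem:S} (ii) gives $y^\nu h_1(\zeta)\ll T^Ay^{1/4-\varepsilon}$. Let $\kappa=0$. By Lemma \ref{lem:S} (i) the terms with $n\ne0$ contribute $O(T^Ay^{1/2-\varepsilon})$. Partial summation of the terms with $n=0$ then yields
\[
y^\nu h_1(\zeta)=\sum_\sigma s_\sigma\int_0^\infty tI_{\sigma,0}(t)dt+O(T^Ay^{1/2-\varepsilon}).
\]
The first term depends only on $\tau$. Hence $y^\nu h_1(yz)$ converges as $y\to0$, locally uniformly in $z\in\mathfrak H$. The limit is holomorphic and homogeneous of degree $-\nu$, so it is a constant times $(-iz)^{-\nu}$.

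This proves the expansion with some constants $\cc_1,\cc_2$. They are the residues of $L(s;f,g)$, because $(2\pi)^{-s}\Gamma(s)L(s;f,g)=\int_0^\infty(h(it)-a_0\overline b_0)t^{s-1}dt$.
\end{proof}

Let $l=l'\ge3/2$. Let $\Gamma$ be $\Gamma_1(N)$, or $\Gamma_0(N)$ if $f,g$ have the same character. The scalar product $\langle f,g\rangle_\Gamma$ of \cite{Zagier,Ts} is the constant term, as $T\to\infty$, of the integral of $(\Im z)^lf\overline g$ over the part $\hgt(z)\le T$ of $\Gamma\backslash\mathfrak H$, taken with the hyperbolic measure. By \cite[Theorem 1.1]{Ts},
\begin{equation}\label{eq:c2}
\cc_2=\frac{(4\pi)^l\langle f,g\rangle_\Gamma}{\Gamma(l)\,\mathrm{vol}(\Gamma\backslash\mathfrak H)}.
\end{equation}

\section{Decomposition by the height}\label{sect:D}

Fix a small $\delta>0$. Let $X$ be large, $y:=1/X$ and $R:=X^\delta$. We write $a\la b$ if $a\ll_\delta R^{O(1)}b$ with an exponent independent of $\delta$, and $a\approx b$ if $a\la b\la a$. Logarithms and divisor functions of numbers up to $X^{O(1)}$ are $\la1$. A quantity is \emph{negligible} if it is $O_{A,\delta}(X^{-A})$ for every $A$.

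Let $\rho_0$ be smooth, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$, and let $\rho(t):=\rho_0(t)-\rho_0(2t)$. The functions
\[
\psi_R:=\rho_0(\hgt/R),\qquad \psi_Y:=\rho(\hgt/Y)\quad(Y=2R,4R,\dots)
\]
form a smooth $\mathrm{SL}_2(\Z)$-invariant partition of unity. On the line $\Im z=y$ only $Y\le2X$ occur. For each $Y$ put $Q:=(X/Y)^{1/2}$ and
\[
F(z):=(\Im z/Y)^{l/2}f(z)\psi_Y(z),\qquad A_n=A_n^Y:=(XY)^{1/2}\int_0^1F(\alpha+iy)\e(-n\alpha)d\alpha .
\]
Then, with $a_n:=0$ for $n<0$,
\begin{equation}\label{eq:dec}
a_n\exp(-2\pi n/X)=\sum_Y(X/Q)^{l-1}A_n^Y.
\end{equation}
By (\ref{eq:size}) and Cauchy's inequalities, $F$ and its hyperbolic derivatives are bounded.

Suppose that $Y>R$ and $\Im z=u<Y/2$. On the support of $\psi_Y$ the form $f$ is exponentially close to one of its leading terms. Thus
\begin{equation}\label{eq:high}
F(z)=\sum_{r=-d/c}a_0(r)\Upsilon_l(Y^{1/2}v)+\text{negligible},\qquad \Upsilon_l(v):=v^{-l}\rho(|v|^{-2}),
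\end{equation}
and the hyperbolic derivatives of the error are negligible too. The function $\Upsilon_l$ is smooth on the closed upper half plane and supported in $1/2\le|v|^2\le2$. The support of $\psi_Y(\alpha+iu)$ is covered by the intervals $|c\alpha+d|\le(2u/Y)^{1/2}$ with $0<c\le(2/uY)^{1/2}$. Hence
\begin{equation}\label{eq:meas}
\text{it has measure $O(1/Y)$ in $[0,1]$, and it is empty if $uY>2$.}
\end{equation}
In particular $\sum_n|A_n|^2\la X$, and this is also true for $Y=R$.

We define $G,B_n$ from $g$, and $F_\sigma,G_\sigma$ from $f_\sigma,g_\sigma$, in the same way. All the above applies to them.

From now on $F$ belongs to $Y_1$ and $G$ to $Y_2$, where $Y_1\ge Y_2$, so that $Q_1\le Q_2$. Let $V$ be a smooth function supported in $1/6\le|t|\le1$ with $V^{(j)}\ll1$ for all $j\ge0$. Let
\[
1\le H\le X/R^{10},\qquad T:=X/H,\qquad K:=Q_1Q_2/H=T/(Y_1Y_2)^{1/2}.
\]
For $X/2\le x\le4X$ and $\xi:=x/X$ we study
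\begin{align}
E(x)&:=\sum_nA_n\overline B_n\widehat V\Bigl(\frac{x-n}H\Bigr)\label{eq:E}\\
&=\frac XK\int_\R V\Bigl(\frac\tau T\Bigr)\e(-\xi\tau)\int_0^1F(\alpha+iy)\overline{G(\alpha-y\tau+iy)}\,d\alpha\,d\tau.\notag
\end{align}
For a fixed $\sigma$ write $G_\sigma(\alpha+iu)=\sum_nG_n(u)\e(n\alpha/M)$.

\begin{lem}\label{lem:dual}
Up to a negligible error, $E(x)$ is a superposition, of total mass $\la1$, of expressions $K^{-1}\e(-\xi\lambda)\int J(t)\e(-\xi t)dt$ with $\lambda\in\R$ and
\[
J(t)=V_1(t)\sum_{C\le c<2C}\phi(c)\sum_{\substack{|n|\le RU\\n\ne m}}S_\sigma(c,m-n)\,\overline{G_n\Bigl(\frac X{c^2(t^2+1)}\Bigr)}\,\e\Bigl(\frac{-nXt}{Mc^2(t^2+1)}\Bigr).
\]
Neither the measure nor $J$ depends on $x$, and the following hold.

(a) $V_1$ is supported in $|t|\asymp T$, $V_1^{(j)}\ll T^{-j}$, $\phi(c)\ll1$, $C\approx Q_1$, and $U:=C^2T^2/X\approx K^2Y_2$.

(b) If $Y_1>R$, then $m=0$. If $Y_1=R$, then $|m|\le R^5$ and $C^2\ge X$.

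(c) Let $G_n^*$ be the supremum of $|G_n(u)|+u|G_n'(u)|$ over the range $u\asymp1/U$ which occurs in $J$. Then $K\ga1$ and $\sum_n(G_n^*)^2\la1/Y_2$.

In particular $E(x)$ is negligible unless $H\la Q_1Q_2$.
\end{lem}
\begin{proof}
First let $Y_1>R$. We insert (\ref{eq:high}) in (\ref{eq:E}) and unfold. The cusp $r\bmod1$ contributes
\[
\frac{a_0(r)}K\iint V\Bigl(\frac\tau T\Bigr)\e(-\xi\tau)\,\Upsilon_l\Bigl(\frac c{Q_1}(\lambda+i)\Bigr)\overline{G(r+y(\lambda-\tau+i))}\,d\lambda\,d\tau .
\]
Keep $\tau-\lambda$ fixed and integrate by parts in $\lambda$. Each step gains $O(c/Q_1+1/T)$, so the terms with $c<Q_1/R$ are negligible. In the others $c\le2Q_1$ and $|\lambda|\le2R$. We put $m:=0$ and $\phi(c):=f_\sigma(i\infty)\Upsilon_l(c(\lambda+i)/Q_1)$ for these $c$.

Next let $Y_1=R$. Take a smooth $\chi\ge0$ on $\mathbf C$ which equals $1$ for $|v-3i|\le1$ and vanishes for $|v-3i|\ge2$. For a lattice $\Lambda\subset\mathbf C$ of covolume $1$, let $D(\Lambda)$ be the sum of $\chi(v/R)$ over the primitive $v\in\Lambda$.

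We have $D(\Lambda)\ge1$ if all nonzero vectors of $\Lambda$ have length at least $(2R)^{-1/2}$. Indeed a reduced basis satisfies $R^{-1/2}\ll|v_1|\le|v_2|\ll R^{1/2}$. The disc $|v-3iR|\le R$ then contains $j_1v_1+j_2v_2$ for all $(j_1,j_2)$ in a square of side $\gg R^{1/2}$ within distance $O(R^{3/2})$ of the origin. Fix $j_2\neq0$ in that range. M\"obius inversion and the divisor bound show that some $j_1$ in the range is prime to $j_2$.

We apply this to $\Lambda=y^{-1/2}(\Z z+\Z)$, whose shortest vector has length $\hgt(z)^{-1/2}$. With $w=\gamma z$ we have $\Lambda=v(\Z+\Z w)$. By (\ref{eq:tr}),
\[
F(z)=\sum_{r=-d/c}\vartheta(\gamma)^{-2l}\Omega_\gamma(\gamma z,v),\qquad \Omega_\gamma(w,v):=\Bigl(\frac v{|v|}\Bigr)^{-l}\frac{F_\gamma(w)\chi(v/R)}{D(v(\Z+\Z w))}.
\]
On the support of $\Omega_\gamma$ we have $\Im w=|v|^{-2}\asymp R^{-2}$. The denominator is a sum of $O(R^2)$ terms $\chi(v(j_1+j_2w)/R)$ with $j_2\ll R^2$. So $\Omega_\gamma$ has period $M$ in $\Re w$, and its $j$-th derivative in $\Re w$ is $O(R^{4j})$. We unfold by (\ref{eq:unfold}), and expand $\Omega_\sigma$ at the point (\ref{eq:w}) in a Fourier series in $a/c$. The coefficient $\phi(c)$ of $\e(ma/Mc)$ is $O(1)$, and the terms with $|m|>R^5$ are negligible. The support of $\chi$ gives $|\lambda|\le1$ and $R\sqrt X\le c\le5R\sqrt X$.

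In both cases we now put $t:=\tau-\lambda$. By (\ref{eq:tr}) and (\ref{eq:w}),
\[
\overline{G(-d/c+y(i-t))}=\vartheta(\gamma)^{2l'}p(t)\,\overline{G_\sigma\Bigl(\frac ac+\frac{X(t+i)}{c^2(t^2+1)}\Bigr)},\qquad p(t):=\Bigl(\frac{i-t}{|i-t|}\Bigr)^{l'}.
\]
Insert the Fourier series of $G_\sigma$, sum over $a$, split the range of $c$ dyadically, and put $V_1(t):=V((t+\lambda)/T)p(t)$. This gives the asserted superposition over $\sigma,m,C,\lambda$, with (a) and (b), except that $n$ still runs over all integers.

In the term $n=m$ each differentiation in $t$ gains $O(1/T)$, by (b). Its Fourier transform at $\xi$ is therefore negligible. Further $G_n^*\ll_A(1+|n|/U)^{-A}$, so the terms with $|n|>RU$ are negligible. If $U<R^{-1/2}$, then $m=0$ by (b), all terms with $n\ne0$ are negligible, and we discard this $J$.

Let $U\ge R^{-1/2}$. On an interval $u\asymp1/U$ every smooth $\varphi$ satisfies $\sup|\varphi|^2\ll\int(|\varphi|^2+|u\varphi'|^2)du/u$. With Parseval's formula this gives $\sum(G_n^*)^2\ll1$, which proves (c) when $Y_2=R$. If $Y_2>R$, then $u<Y_2/2$. By (\ref{eq:meas}) the bound improves to $O(1/Y_2)$, and $J=0$ unless $U\gg Y_2$. This proves (c).
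\end{proof}

\section{Mean square estimate}\label{sect:MS}

We keep the notation of Lemma \ref{lem:dual}. We first show that $G_n^*$ is not concentrated on integers with large square factors.

\begin{lem}\label{lem:sq}
Let $Y_2>R$ and $P\ge\max(K,1)$. Then
\[
\sum_{P\le r<2P}\ \sum_{0<|n|\le RU/P^2}(G^*_{r^2n})^2\la\frac K{PY_2}.
\]
\end{lem}
\begin{proof}
Let $b_0^\sigma(b/k)$ be the coefficient of the leading term of $g_\sigma$ at $b/k$, and put
\[
S'(k,n):=\sum_{b\bmod Mk,\ (b,k)=1}b_0^\sigma(b/k)\,\e(-nb/Mk).
\]
By (\ref{eq:high}), up to a negligible error,
\[
G_n(u)=\frac1M\sum_{k\la K}S'(k,n)\int_\R\Upsilon_{l'}\bigl(k(Y_2/u)^{1/2}(\alpha+iu)\bigr)\e(-n\alpha/M)d\alpha .
\]
The integral and its image under $u\partial_u$ are $\ll k^{-1}(u/Y_2)^{1/2}\approx(kKY_2)^{-1}$. So Cauchy's inequality gives
\[
(G_n^*)^2\la\frac1{KY_2^2}\sum_{k\la K}\frac{|S'(k,n)|^2}{k^2}+\text{negligible}.
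\]
Moreover $\sum_{n\bmod Mk}|S'(k,n)|^2\ll k^2$ by Parseval's formula.

Let $k_0^2$ be the largest square dividing $k$. For fixed $n$, the number of $r\bmod Mk$ with $r^2n$ in a given class modulo $Mk$ is $\la(n,k)k_0$. Since $k\la P$, each class contains $r^2n$ for at most $\la(P/k)(U/P^2)k_0$ of our pairs $(r,n)$. The sum in the lemma is therefore
\[
\la\frac U{KPY_2^2}\sum_{k\la K}\frac{k_0}k\la\frac K{PY_2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ms}
With $x$ running over integers, $\displaystyle\sum_{X\le x\le2X}|E(x)|^2\la XQ_1^{1+\kappa}Q_2$.
\end{prop}
\begin{proof}
The function $J$ is supported in $|t|\ll X$, so Bessel's inequality gives $\sum_x|\int J(t)\e(-xt/X)dt|^2\ll X\int|J|^2$. Since $TQ_1/Y_2=KQ_2$, by Minkowski's inequality it suffices to prove
\begin{equation}\label{eq:J}
\|J\|^2:=\frac1T\int|J(t)|^2dt\la Q_1^{2+\kappa}K/Y_2 .
\end{equation}

We use the variable $s=t/(t^2+1)$. It runs over two intervals $\mathcal I$ of length $\asymp1/T$, and $|dt|\asymp T^2|ds|$. If real frequencies $\omega$ are spaced by at least $\varpi$, then
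\begin{equation}\label{eq:mv}
\frac1{|\mathcal I|}\int_{\mathcal I}\Bigl|\sum_\omega\varphi_\omega(s)\e(\omega s)\Bigr|^2ds\ll\Bigl(1+\frac1{\varpi|\mathcal I|}\Bigr)\sum_\omega\bigl(\sup|\varphi_\omega|+|\mathcal I|\sup|\varphi_\omega'|\bigr)^2.
\end{equation}
For constant $\varphi_\omega$ this is the mean value theorem of \cite{MV}. The general case follows on writing $\varphi_\omega(s)=\varphi_\omega(s_0)+\int_{s_0}^s\varphi_\omega'$ and using Minkowski's inequality.

The term $(c,n)$ of $J$ has frequency $(m-n)X/(Mc^2)$ and amplitude $\overline{G_n(\cdot)}\,\e(-mXs/Mc^2)$. By Lemma \ref{lem:dual} (b), this amplitude contributes $O(G_n^*)$ to the last bracket of (\ref{eq:mv}). The assumption $Y_1\ge Y_2$ enters through
\[
U/T\approx T/Y_1\le K.
\]

Let $\kappa=1$. For fixed $c$ the frequencies are spaced by $\gg T^2/U$. By (\ref{eq:mv}) and Lemma \ref{lem:dual} (c), the terms with this $c$ have norm $\la(K/Y_2)^{1/2}\max_n|S_\sigma(c,n)|$. Summing over $c$ by Lemma \ref{lem:S} (ii) gives (\ref{eq:J}).

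Let $\kappa=0$. By Lemma \ref{lem:S} (i) we may write $c=eq$ and $n=m+qj$ with $j\ne0$. The corresponding term has coefficient $O(C/e)$ and frequency $-Xj/(Me^2q)$. Let $J_{e,P}$ be the part of $J$ with a given $e$ and with $P\le r<2P$, where $r:=(j,q)$ and $P$ is a power of $2$. Write $j=rj_0$ and $q=rq_0$.

Since $q_0\ll C/(eP)$, distinct frequencies in $J_{e,P}$ differ by $\gg P^2T^2/U$. Each frequency belongs to at most $P$ terms. From (\ref{eq:mv}), Cauchy's inequality and the divisor bound for $n_0=j_0q_0$, we get
\[
\|J_{e,P}\|^2\la\Bigl(P+\frac KP\Bigr)\frac{C^2}{e^2}\,\Sigma,\qquad \Sigma:=\sum_{P\le r<2P}\ \sum_{\substack{n_0\neq0\\|m+r^2n_0|\le RU}}(G^*_{m+r^2n_0})^2 .
\]
Lemma \ref{lem:dual} (c) and the divisor bound give $\Sigma\la1/Y_2$. Hence
\[
\|J_{e,P}\|^2\la e^{-2}C^2K/Y_2
\]
if $P\le K$. The same holds if $Y_2=R$, because then $P^2\la U\approx K^2$. In the remaining case $P>K$, $Y_2>R$ and $m=0$, and Lemma \ref{lem:sq} gives the same bound. Summing the norms over $e\le2C$ and over $P$ proves (\ref{eq:J}).
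\end{proof}

\section{Pointwise estimate}\label{sect:PW}

\begin{lem}\label{lem:pw}
We have $|E(x)|^2\la Q_1^{2+\kappa}Q_2X^{2/3}/H$.
\end{lem}
\begin{proof}
\emph{The case $Q_2\ge X^{1/3}$.} In Lemma \ref{lem:dual} we integrate term by term. The phase is $-\xi t-nXt/(Mc^2(t^2+1))$. If $|n|X/c^2$ is less than a small constant times $T^2$, its first derivative is monotonic and has size $\asymp1$. Otherwise its second derivative has size $\gg1/T$. By van der Corput's lemmas \cite[Chapter VIII]{Stein} each integral is $\ll T^{1/2}G_n^*$.

For $n\ne m$, Lemma \ref{lem:S} gives $\sum_c|S_\sigma(c,m-n)|\la Q_1^{1+\kappa/2}$. Also $\sum_nG_n^*\la(U/Y_2)^{1/2}\approx K$. Thus $|E(x)|^2\la Q_1^{2+\kappa}X/H$, which suffices.

\emph{Reduction to pairs of cusps.} Now let $Q_2<X^{1/3}$, so that $Y_2>R$. Put $Z:=H/Q_1$. By Lemma \ref{lem:dual} we may assume $H\la Q_1Q_2$, and then
\begin{equation}\label{eq:Z}
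Z\la Q_2<X^{1/3}\la T,\qquad Q_2\la X^{2/3}/Z.
\end{equation}
We must show that $|E(x)|^2\la Q_1^{1+\kappa}Q_2X^{2/3}/Z$.

Insert (\ref{eq:high}) for both $F$ and $G$ in (\ref{eq:E}). If $c_j$ denotes the denominator of $r_j$, then up to a negligible error
\[
E(x)=\frac1K\sum_{r_1\in\Q/\Z}\ \sum_{r_2\in\Q}a_0(r_1)\overline{b_0(r_2)}\,\e(x(r_2-r_1))\,W(c_1,c_2,H(r_1-r_2)),
\]
where $W(c_1,c_2,t)$ is the integral
\[
\iint V\Bigl(t+\frac{\lambda_1-\lambda_2}T\Bigr)\Upsilon_l\Bigl(\frac{c_1(\lambda_1+i)}{Q_1}\Bigr)\overline{\Upsilon_{l'}\Bigl(\frac{c_2(\lambda_2+i)}{Q_2}\Bigr)}\e(\xi(\lambda_2-\lambda_1))d\lambda_1d\lambda_2 .
\]
Integration by parts shows as before that the terms with $c_j<Q_j/R$ are negligible. We absorb a smooth dyadic partition of unity into $W$, and so assume $c_j\asymp C_j$ with $Q_j/R\ll C_j\ll Q_j$. Then $\lambda_j\ll R$. Hence $W$ is supported in $|t|\asymp1$, and $W$ and all its derivatives with respect to $c_1/C_1$, $c_2/C_2$, $t$ are $O(R^2)$.

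Parametrize $r_1=-d/c$ by $a\bmod Mc$ as in (\ref{eq:unfold}). Since $r_2\ne r_1$, we can write $r_2=\gamma^{-1}(b/k)$ with $k>0$ and $(b,k)=1$. Then
\[
c_2=|ak-bc|,\qquad r_2-r_1=\frac k{c(ak-bc)},\qquad k\asymp\frac{C_1C_2}H\approx K .
\]
Comparing leading terms in (\ref{eq:tr}) gives $b_0(r_2)=\vartheta(\gamma)^{-2l'}b_0^\sigma(b/k)$ if $ak-bc>0$, and $\e(-l'/2)$ times this if $ak-bc<0$. So for fixed $\sigma$ and a fixed sign of $ak-bc$, the coefficient $a_0(r_1)\overline{b_0(r_2)}$ is $\epsilon(a,c)$ times a bounded function of $b/k\bmod M$.

For given $c$ and $k$, the integer $ak-bc$ is a nonzero multiple of $(c,k)$, and each value is taken by $O((c,k))$ pairs $(a\bmod Mc,\,b)$. Thus $E(x)\la Q_1Q_2$. By (\ref{eq:Z}) this settles the case $\kappa=1$.

\emph{The case $\kappa=0$.} Now $\epsilon(a,c)$ depends only on $\sigma$. The summand is invariant under $(a,b)\mapsto(a+Mc,b+Mk)$, so we may sum over $a\in\Z$ and $b\bmod Mk$ instead. Remove the condition $(a,c)=1$ as in Lemma \ref{lem:S}, with $a=ea'$ and $c=eq$, and put $q':=|a'k-bq|$. For fixed $\sigma,k,e$ and a fixed sign we obtain a sum
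\[
\Sigma=\sum_{q,q'}\phi(q,q')w(q,q'),\qquad w(q,q'):=W\Bigl(eq,eq',\frac{\mp Hk}{e^2qq'}\Bigr)\e\Bigl(\frac{\pm xk}{e^2qq'}\Bigr).
\]
Here $q\asymp D:=C_1/e$ and $q'\asymp D':=C_2/e$, and we may assume $D,D'\gg1$. The coefficient $\phi(q,q')$ is a sum of bounded terms over those $b\bmod Mk$ for which $(bq\pm q')/k$ is an integer in a prescribed class modulo $M$. It has period $Mk$ in $q'$, vanishes unless $(q,k)|q'$, and is $O((q,k))$. Therefore $\sum_{q\asymp D,\,q'\asymp D'}|\phi|^2\la DD'$.

Let $0<P_1\le c_0Z$ with a small constant $c_0$, and put $P:=\lceil P_1/e\rceil$. For $0\le j<P$ the shift $Mkj$ is small compared with $D'$. We average over the substitutions $q'\mapsto q'+Mkj$ and apply Cauchy's inequality:
\[
|\Sigma|^2\la\frac{DD'}P\sum_{0\le j<P}\Bigl|\sum_{q,q'\in\Z}w(q,q'+Mkj)\overline{w(q,q')}\Bigr| .
\]
For $j=0$ the inner sum is $\la DD'$.

Let $j\ge1$, and put $s=q/D$, $t=q'/D'$ and $t_0=Mkj/D'$. The phase of the inner sum is
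\[
\mp\frac{\Lambda}{st(t+t_0)},\qquad \Lambda\asymp Tt_0\approx Tje/Z\ga j,
\]
where we used (\ref{eq:Z}). The logarithm of $1/(st(t+t_0))$ is strictly convex, so the Hessian of this function is positive definite, uniformly in $t_0$. Apply Poisson summation in $q$ and $q'$. Each integral is $\la DD'/\Lambda$ by stationary phase \cite[Chapter VIII]{Stein}. Integration by parts shows that only $\la(1+\Lambda/D)(1+\Lambda/D')$ frequencies matter. So the inner sum is
\[
\la DD'/\Lambda+D+D'+\Lambda\la DD'/j+Q_2+TP_1/Z .
\]
It follows that
\[
|\Sigma|^2\la\frac{Q_1Q_2}{e^2}\Bigl(\frac{Q_1Q_2}{P_1}+Q_2+\frac{TP_1}Z\Bigr).
\]
Take $P_1=\min(c_0Z,(Q_1Q_2Z/T)^{1/2})$. Since $T=X/(Q_1Z)$, the bracket is
\[
\ll\frac{Q_1Q_2+(XQ_2)^{1/2}}Z+Q_2\la\frac{X^{2/3}}Z .
\]
Summing $K^{-1}|\Sigma|$ over $k\approx K$ and $e\ll Q_1$ finishes the proof.
\end{proof}

For small $H$ we use positivity instead.

\begin{lem}\label{lem:short}
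For every $Y$ and $X/2\le x\le4X$ we have $\sum_{|n-x|\le QX^{2/9}}|A_n^Y|^2\la QX^{2/9}$.
\end{lem}
\begin{proof}
Put $H_1:=QX^{2/9}$. Choose a smooth $V_0$ supported in $[-1/3,1/3]$ with $\widehat V_0\ge0$ everywhere and $\widehat V_0\ge1$ on $[-1,1]$. The sum is at most
\[
H_1\int V_0(H_1u)\sum_n|A_n|^2\e((n-x)u)\,du .
\]
Apply a smooth dyadic partition of unity in $u$. The part $|u|\ll R^{10}/X$ is $\la H_1$, because $\sum|A_n|^2\la X$. Each other part has the form $(H_1/H)E(x)$ with $g=f$, $Y_1=Y_2=Y$ and $H_1\le H\le X/R^{10}$. Here $\kappa=0$, and Lemma \ref{lem:pw} gives $|E(x)|^2\la Q^3X^{2/3}/H_1=H_1^2$.
\end{proof}

\begin{prop}\label{prop:pw}
For $X\le x\le2X$ we have $|E(x)|^2\la Q_1^{1+\kappa}Q_2X^{4/9}$.
\end{prop}
\begin{proof}
For $H\ge Q_1X^{2/9}$ this follows from Lemma \ref{lem:pw}. Let $H<Q_1X^{2/9}$. The terms of (\ref{eq:E}) with $|n-x|>RH$ are negligible. To the others we apply Cauchy's inequality, and then Lemma \ref{lem:short} for $f$ and for $g$ on $O(R)$ intervals. This gives $|E(x)|^2\la Q_1X^{2/9}\cdot Q_2X^{2/9}$.
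\end{proof}

\section{Partial sums}\label{sect:PS}

\begin{thm}\label{thm:main}
Let $f,g$ be holomorphic modular forms for $\Gamma_1(N)$ of weights $l\ge l'>0$ in $\frac12\Z$ with $l+l'>2$. Let $\Delta(x)$ be as in (\ref{eq:Delta}), and put
\[
\beta:=\begin{cases}l+l'-2&(l'\ge3/2),\\ l+l'/2-5/4&(l\ge2,\ l'\le1),\\ 1&(l=3/2,\ l'=1).\end{cases}
\]
Then the following hold for $x,X\ge2$ and every $\varepsilon>0$.

(i) $\int_1^X|\Delta(x)|^2dx\ll X^{2\beta+1+\varepsilon}$.

(ii) $\Delta(x)\ll x^{\beta+2/9+\varepsilon}$.

(iii) $\Delta(x)\ll x^\beta(\log x)^3$ if $l'=2$, and $\Delta(x)\ll x^\beta$ if $l'>2$.

(iv) If $l'\ge3/2$ and $\cc_1\ne0$, then $\int_1^X|\Delta(x)|^2dx\gg X^{2\beta+1}$. We have $\cc_1>0$ whenever $f=g$ is not a cusp form.
\end{thm}
\begin{proof}
(i), (ii). In all three cases
\[
\beta=2\nu-2+\tfrac12\max\bigl(\tfrac{3+\kappa}2-l,0\bigr)+\tfrac12\max\bigl(\tfrac32-l',0\bigr)\ge\max\bigl(2\nu-2,\ \nu-\tfrac12+\tfrac\kappa4\bigr).
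\]
Since $\Delta(x)=\Delta(\lfloor x\rfloor)+O(x^{2\nu-2})$, it is enough to treat integers $x\in[X,2X]$.

Let $\chi_0$ be smooth, equal to $1$ on $[-1/3,1/3]$, supported in $[-2/3,2/3]$, and such that $\sum_n\chi_0(u+n)=1$. With $\zeta=u+2iy$ we have
\begin{equation}\label{eq:cauchy}
\sum_{0\le n\le x}a_n\overline b_n=\int_\R\chi_0(u)h(\zeta)\frac{\e(-x\zeta)}{1-\e(\zeta)}\,du .
\end{equation}
Let $H_0$ be the power of $2$ with $X/R^{10}<H_0\le2X/R^{10}$, and write
\[
\chi_0(u)=\chi_0(H_0u)+\sum_{H=1,2,4,\dots,H_0/2}\bigl(\chi_0(Hu)-\chi_0(2Hu)\bigr).
\]

In the part with $\chi_0(H_0u)$ we insert Proposition \ref{prop:h}. Its error term contributes $\la X^{\nu-1/2+\kappa/4}$. For $s=2\nu-1$ and $s=\nu$, both of which exceed $1$,
\[
\int\chi_0(H_0u)\frac{\Gamma(s)}{(-2\pi i\zeta)^s}\frac{\e(-x\zeta)}{1-\e(\zeta)}\,du=\frac{x^s}s+O(X^{s-1}).
\]
Indeed $(1-\e(\zeta))^{-1}=(-2\pi i\zeta)^{-1}+O(1)$. After this replacement, integration by parts removes the cutoff with a negligible error, and the complete integral is $x^s/s$. So this part gives the two main terms, with an error $\la X^\beta$.

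By (\ref{eq:dec}), the part of (\ref{eq:cauchy}) belonging to $H$ equals
\[
\exp(4\pi x/X)\sum_{Y,Y'}\Bigl(\frac XQ\Bigr)^{l-1}\Bigl(\frac X{Q'}\Bigr)^{l'-1}\sum_nA_n^Y\overline{B_n^{Y'}}\,\widehat V\Bigl(\frac{x-n}H\Bigr),
\]
where $V(t)=(\chi_0(t)-\chi_0(2t))/(H(1-\e(t/H+2iy)))$. This $V$ satisfies the conditions of Section \ref{sect:D} uniformly. If $Y\ge Y'$, the sum over $n$ is $E(x)$. If $Y<Y'$, its complex conjugate is a sum of the same kind for the pair $(g,f)$.

By Proposition \ref{prop:ms} the root mean square over $x$ of the sum over $n$ is $\la(Q^{1+\kappa}Q')^{1/2}$. By Proposition \ref{prop:pw} its maximum is $\la(Q^{1+\kappa}Q')^{1/2}X^{2/9}$. Since $1\ll Q,Q'\le X^{1/2}$,
\[
\Bigl(\frac XQ\Bigr)^{l-1}\Bigl(\frac X{Q'}\Bigr)^{l'-1}(Q^{1+\kappa}Q')^{1/2}=X^{2\nu-2}Q^{(3+\kappa)/2-l}Q'^{\,3/2-l'}\ll X^\beta .
\]
There are $O(\log^3X)$ triples $(H,Y,Y')$. Taking $\delta$ small in terms of $\varepsilon$ proves (i) and (ii).

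(iii) Here the classical singular series argument is enough. Let $x=X$. Let $f^\sharp$ be the sum of the leading terms of $f$ at the rationals with denominator $c\le X^{1/2}$. Its Fourier coefficients are
\[
a_n^\sharp=\frac{(-2\pi i)^l}{\Gamma(l)}n^{l-1}\sum_{r\in\Q/\Z,\ c\le X^{1/2}}a_0(r)c^{-l}\e(-nr).
\]
On the line $\Im z=y$ we have $y^{l/2}f^\sharp=\sum a_0(r)v^{-l}$, summed over the primitive vectors with $0<\Im v\le1$ of a lattice of covolume $1$. For $B\ge1$ only $O(B)$ of them have $|v|\le B$, because consecutive ones span non-overlapping triangles of area at least $1/2$ inside a rectangle of area $2B$. So the terms with $|v|\ge1$ contribute $O(1)$. There is at most one other term, and by (\ref{eq:tr}) it equals $y^{l/2}f+O(1)$. If there is none, then $y^{l/2}f=O(1)$.

Thus $f-f^\sharp\ll X^{l/2}$ on this line. By Parseval's formula, and by the kernel used in (\ref{eq:cauchy}), the coefficients $a_n^\flat:=a_n-a_n^\sharp$ satisfy
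\[
\sum_{n\le X}|a_n^\flat|^2\ll X^l,\qquad \sum_{n\le t}a_n^\flat\e(n\alpha)\ll X^{l/2}\log X\quad(t\le X,\ \alpha\in\R).
\]
The same holds for $g$. Hence $\sum_{n\le X}a_n^\flat\overline{b_n^\flat}\ll X^\nu$. By partial summation the two mixed sums are $\ll(X^{l-1+l'/2}+X^{l'-1+l/2})\log^2X$.

In $\sum_{n\le X}a_n^\sharp\overline{b_n^\sharp}$ the pairs $r_1=r_2$ give $\cc_1X^{2\nu-1}/(2\nu-1)+O(X^{2\nu-2}+X^\nu)$, by (\ref{eq:c1}). For fixed denominators $c_1,c_2$, each class modulo $1$ of the form $j/\mathrm{lcm}(c_1,c_2)$ occurs at most $(c_1,c_2)$ times as $r_1-r_2$. So the pairs $r_1\ne r_2$ give
\[
\ll X^{2\nu-2}\sum_{c_1,c_2\le X^{1/2}}c_1^{1-l}c_2^{1-l'}\log(2c_1c_2).
\]
As $\nu\le2\nu-2$, these bounds prove (iii).

(iv) On $(n,n+1)$ we have $\Delta'(x)=-\cc_1n^{2\nu-2}(1+o(1))$. Hence $\int_n^{n+1}|\Delta|^2\gg n^{2\beta}$ for large $n$, and we sum over $n$. The last assertion is clear from (\ref{eq:c1}).
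\end{proof}

\section{Applications --- Scalar products and $L$-functions}

\begin{cor}\label{cor:psp}
Let $f,g$ have weight $3/2$, and let $\Gamma$ be as in (\ref{eq:c2}). Then
\[
\sum_{0<n\le x}a_n\overline b_n=\frac{\cc_1}2x^2+\frac{32\pi\langle f,g\rangle_\Gamma}{3\,\mathrm{vol}(\Gamma\backslash\mathfrak H)}x^{3/2}+\Delta(x),
\]
where $\Delta(x)\ll x^{11/9+\varepsilon}$ and $\int_1^X|\Delta(x)|^2dx\ll X^{3+\varepsilon}$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:main} with (\ref{eq:c2}).
\end{proof}

\begin{cor}
Let $f,g,\beta$ be as in Theorem \ref{thm:main}. For every $\alpha>\beta$,
\[
\int_{|t|\ge1}|L(\alpha+it;f,g)|^2\,t^{-2}dt<\infty .
\]
\end{cor}
\begin{proof}
The function $L(s;f,g)/s$ differs from $\int_1^\infty\Delta(x)x^{-s-1}dx$ by a rational function which has real poles and is $O(1/|s|)$ at infinity. Apply Theorem \ref{thm:main} (i) and Plancherel's formula.
\end{proof}

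For $l=l'=3/2$ this covers every vertical line to the right of the centre $\Re s=1$ of the functional equation in \cite[Theorem 1.1]{Ts}.

\section{Applications --- Quadratic forms}

Let $\mathcal Q,\mathcal Q'$ be positive definite integral quadratic forms in $2l\ge2l'$ variables, with at least five variables in total. Their theta series are modular forms for some $\Gamma_1(N)$, so Theorem \ref{thm:main} applies to $\sum_{0<n\le x}r_{\mathcal Q}(n)r_{\mathcal Q'}(n)$. No condition on the discriminants or on the parity of the ranks is needed.

For $f=g=\theta^3$ we have $\cc_1/2=8\pi^4/(21\zeta(3))$ by \cite{CKO}, and $\langle\theta^3,\theta^3\rangle_{\Gamma_0(4)}=-(12\log2)/\pi$ by \cite[Section 8]{Ts}. Since $\Gamma_0(4)\backslash\mathfrak H$ has volume $2\pi$, Corollary \ref{cor:psp} gives (\ref{eq:r3}).

Let $P(B)$ be the number of primitive lattices of rank two in $\Z^4$ with determinant at most $B$, and write
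\[
P(B)=\frac{15}{2\zeta(3)}B^4-\frac{16\log2}{\pi\zeta(3)}B^3+\mathcal E(B).
\]
Wurzinger \cite[Theorem 1.1]{Wu} proved $\mathcal E(B)\ll B^{14/5+\varepsilon}$.

\begin{cor}\label{cor:lat}
For $B\ge2$ we have $\mathcal E(B)\ll B^{22/9+\varepsilon}$ and $B^5\ll\int_1^B|\mathcal E(t)|^2dt\ll B^{5+\varepsilon}$.
\end{cor}
\begin{proof}
Put $w_n:=1$ for $n\equiv0,3\pmod4$ and $w_n:=1/3$ otherwise. By \cite[Lemmas 2.1 and 2.2]{Wu} and M\"obius inversion,
\[
2P(B)=\sum_{d\le B}\mu(d)\sum_{0<n\le B^2/d^2}w_nr_3(n)^2 .
\]
Put $\theta_0(z):=\theta(4z)$ and $\theta_1:=\theta-\theta_0$. The terms of $\theta^3$ with $n\equiv j\pmod 4$ add up to $\binom3j\theta_0^{3-j}\theta_1^j$. Hence
\[
f(z):=\sum_{n\ge0}w_nr_3(n)\e(nz)=\theta_0^3+\theta_0^2\theta_1+\theta_0\theta_1^2+\theta_1^3
\]
is a modular form of weight $3/2$ for $\Gamma_0(16)$. Corollary \ref{cor:psp} with $g=\theta^3$ gives
\[
P(B)=c'B^4+c''B^3+\frac12\sum_{d\le B}\mu(d)\Delta(B^2/d^2)+O(B)
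\]
with constants $c',c''$. The sum over $d$ is $O(B^{22/9+\varepsilon})$, so $c'$ and $c''$ are Wurzinger's constants. The upper bound in mean square follows from Minkowski's inequality. The lower bound follows as in Theorem \ref{thm:main} (iv), because $P$ is constant between $\sqrt n$ and $\sqrt{n+1}$.
\end{proof}

\end{document}
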